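\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}

\title[Realizing surfaces beyond torus knots]{Realizing surfaces for 1-bridge braids, twisted torus knots and their satellites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\fl}[1]{\lfloor #1/4\rfloor}

\begin{document}

\begin{abstract}
Sato proved that, for a positive torus knot, each of the invariants $\upsilon$, $t$ and $h_{\Z}$ determines the minimum of $b_2^-$ over the double branched covers of all surfaces bounded by the knot in the 4-ball. We extend this theorem to all positive 1-bridge braids and all positive twisted torus knots, and we give the common value explicitly. This covers the Berge knots of types I--VIII. For $\upsilon$ and $h_{\Z}$ we also treat satellites with these patterns and large framing, where the companion is arbitrary if the winding number is even. Finally, we show that the theorem fails for some L-space knots, and that it fails by arbitrarily large amounts for positive braid knots.
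\end{abstract}

\maketitle

\section{Introduction}

A slice-torus invariant is only required to compute the 4-genus of positive torus knots, but it then does so for all positive braid knots \cite{Liv}. We study how far the unoriented counterpart of this phenomenon extends.

Surfaces are smooth and connected, and need not be orientable. For a surface $F\subset B^4$ bounded by a knot $K$, let $M_F$ be the double cover of $B^4$ branched over $F$. Let $b^-_*(K)$ be the minimum of $b_2^-(M_F)$ over all such $F$.

\begin{dfn}[\cite{Sato}]
An {\it unoriented slice-torus invariant} ({\it UST-invariant}) is a real-valued concordance homomorphism $f$ such that $f(K)-\sigma(K)/2\le b^-_*(K)$ for every knot $K$, with equality for positive torus knots.
\end{dfn}

The main theorem of \cite{Sato} states that the equalities
\begin{equation}\label{eq:main}
\upsilon(K)-\frac{\sigma(K)}2=-\frac{t(K)}2-\frac{\sigma(K)}2=h_{\Z}(K)=b^-_*(K)
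\end{equation}
hold for positive torus knots (see also \cite{JVC,Sab}). Here $\upsilon$, $t$ and $h_{\Z}$ are the invariants of Ozsv\'ath--Stipsicz--Szab\'o \cite{OSS}, Ballinger \cite{Bal} and Daemi--Scaduto \cite{DS}. Thus $\upsilon$, $-t/2$ and $h_{\Z}+\sigma/2$ are UST-invariants. Sato also obtains \eqref{eq:main} for the pretzel knots $P(-2,p,q)$ with $p,q\ge3$ odd. Recently Cooper \cite{Coo} solved the corresponding minimization problem for all links of plane curve singularities. For algebraic knots, his result shows that the first, second and last terms of \eqref{eq:main} agree.

Algebraic knots are iterated cables. We prove \eqref{eq:main} for two families which go beyond iterated cables and contain many hyperbolic knots. Let $V\subset S^3$ be the standard solid torus.
\begin{itemize}
\item A {\it positive 1-bridge braid} is a knot in $V$ made of a straight arc of positive slope in $\partial V$ and an arc in a meridian disk \cite{Gab,GLV}. We write $B(w,\theta)$ for the one with winding number $w$ and slope slightly larger than $\theta\ge0$. For example, $T_{p,q}=B(p,q/p)$.
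\item A {\it positive twisted torus knot} $T(p,q;r,s)\subset V$ is obtained from a positive torus knot $T_{p,q}$ by $s\ge0$ positive full twists on $r\le p+q$ adjacent strands.
\end{itemize}
Define $\omega(w,\theta)$ by $\omega(0,\theta)=\omega(1,\theta)=0$ and, for $w\ge2$,
\begin{equation}\label{eq:omega}
\omega(w,\theta)=q(w-p)+\omega(|w-2p|,\,q/p),
\end{equation}
where $q/p$ is the largest reduced fraction with $q/p\le\theta$ and $0<p<w$.

\begin{thm}\label{thm:main}
The equalities \eqref{eq:main} hold for every positive 1-bridge braid and every positive twisted torus knot. Moreover,
\[
\upsilon(B(w,\theta))=-\omega(w,\theta),\qquad
\upsilon(T(p,q;r,s))=\upsilon(T_{p,q})-s\fl{r^2}.
\]
\end{thm}

The minimizing surfaces are explicit. They lie in $V\times[0,1]$ apart from one disk, which allows us to pass to satellites.

A {\it twist} will mean a positive full twist along an unknot in the complement of a knot. A twist with linking number $m\geq 0$ is {\it coherent} if the unknot bounds a disk meeting the knot in exactly $m$ points. A {\it twisting sequence} for $J$ is a sequence of twists leading from the unknot to $J$. If its linking numbers are $m_1,\dots,m_k$, its {\it degree} is $\sum m_i^2$ and its {\it weight} is $\sum\fl{m_i^2}$. It is {\it sharp} if its weight is $-b^-_*(J)-\sigma(J)/2$. Every knot has a twisting sequence, because a crossing change in either direction is a twist. We write $P_n(J)$ for the satellite with pattern $P\subset V$, companion $J$ and framing $n$, and $U$ for the unknot.

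\begin{thm}\label{thm:sat}
Let $P$ be a positive 1-bridge braid or a positive twisted torus knot, and let $\varepsilon\in\{0,1\}$ be the parity of its winding number. Let $J$ be a knot with a twisting sequence of degree at most $n$, which we assume to be sharp if $\varepsilon=1$. Then $K=P_n(J)$ has a sharp twisting sequence, and
\[
\upsilon(K)-\frac{\sigma(K)}2=h_{\Z}(K)=b^-_*(K)=b^-_*(P_n(U))+\varepsilon\, b^-_*(J).
\]
If $P$ is a 1-bridge braid and the twists for $J$ are coherent, then all of \eqref{eq:main} holds for $K$.
\end{thm}

The theorem can be iterated. For even winding number it applies to every companion, once the framing is large.

\begin{cor}\label{cor}
The equalities \eqref{eq:main} hold for all algebraic knots and, up to mirror image, for all Berge knots of types I--VIII.
\end{cor}

In view of the oriented case, one would like \eqref{eq:main} to hold for all positive braid knots, or for all positive L-space knots. Both statements are false.

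\begin{thm}\label{thm:fail}
For each $k\ge1$ there is a positive braid knot for which the first three terms of \eqref{eq:main} are all at most $-k$, although $b^-_*\ge0$. There is also a positive L-space knot with $\upsilon-\sigma/2=-1$.
\end{thm}

We do not treat the sporadic Berge knots, and we leave open whether \eqref{eq:main} holds for all positive $(1,1)$ L-space knots; see Remark~\ref{rem:open}.

Our strategy is to trap an invariant between a twisting inequality and a surface built from Batson's pinch moves \cite{Bat}. This idea comes from the computations for torus knots in \cite{Bal,DS}, and it is developed further in \cite{BD,Coo}. In particular, Cooper also performs pinch moves inside solid tori to handle cables. Our description of knots by plane paths and partitions is taken from \cite{GaL,CGHM}. The main new point concerns 1-bridge braids. We select their twisting sequence by a covering problem for a partition, and show that this problem obeys the same recursion \eqref{eq:omega} as the surfaces.

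\section{Preliminaries}

\subsection{Cobordisms and twists}
Let $C\subset S^3\times[0,1]$ be a cobordism from $K_0$ to $K_1$. If framings $n_0,n_1$ of its ends extend to a nowhere zero normal field, then its normal Euler number is $e(C)=n_0-n_1$. For such a cobordism, and for a surface $F\subset B^4$, we set
\[
\kappa(C)=-\frac{\chi(C)}2+\frac{e(C)}4,\qquad \kappa(F)=\frac{b_1(F)}2+\frac{e(F)}4 .
\]
These quantities are additive under gluing. The Gordon--Litherland formula \cite{GL} gives $b_2^-(M_F)=\kappa(F)-\sigma(K)/2$. Hence
\[
\kappa_*(K):=\min_F\kappa(F)=b^-_*(K)+\frac{\sigma(K)}2 .
\]
Every UST-invariant satisfies $f\le\kappa_*$, and therefore $f(K_1)\le f(K_0)+\kappa(C)$ by additivity.

\begin{lem}\label{lem:transfer}
Suppose that $C$ lies in $(S^3\setminus a)\times[0,1]$ for an unknot $a$, and let $m_i=\lk(K_i,a)$. The twist along $a$ carries $C$ to a cobordism $C'$ with
\[
\kappa(C')=\kappa(C)-\fl{m_1^2}+\fl{m_0^2}.
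\]
\end{lem}
\begin{proof}
The twist is an orientation-preserving diffeomorphism of the exterior of $a$, and it raises each framing of $K_i$ by $m_i^2$. So $e(C')=e(C)+m_0^2-m_1^2$. Since $C$ avoids $a\times[0,1]$, we have $m_0\equiv m_1 \pmod 2$.
\end{proof}

We use the following known inequalities.

\begin{prop}\label{prop:twist}
Let $K'$ be obtained from $K$ by a twist with linking number $m$. Then
\[
f(K')\ge f(K)-\fl{m^2}
\]
for $f=\upsilon$ and for $f=h_{\Z}+\sigma/2$. The same holds for $f=-t/2$ if the twist is coherent or changes a positive crossing to a negative one.
\end{prop}

For $\upsilon$ this is a case of \cite[Theorem 1.1]{Zem}; see also \cite{BD}. For $h_{\Z}$ it is the inequality of \cite[Section 4]{DS} for negative definite cobordisms, applied to the annulus of \cite[Lemma 4.7]{DS}. For $t$ and coherent twists it is the full twist inequality of \cite[Section 6]{Bal}.

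The case of a crossing change, where $m=0$, holds for every UST-invariant. Indeed, the trace of the change from $K'$ to $K$ is an annulus with one positive double point and normal Euler number $-2$. Resolving the double point against the orientation gives a cobordism with $\chi=-2$ and $e=-4$, so that $\kappa=0$.

We call a twisting sequence {\it elementary} if each of its twists is coherent or changes a positive crossing to a negative one. If $K$ has a twisting sequence of weight $W$, then
\begin{equation}\label{eq:squeeze}
-W\le f(K)\le\kappa_*(K)
\end{equation}
for $f=\upsilon$ and $f=h_{\Z}+\sigma/2$, and also for $f=-t/2$ if the sequence is elementary.

\begin{dfn}\label{dfn:sharp}
A knot $P\subset V$ is a {\it sharp pattern of weight $W$} if
\begin{enumerate}
\item as a knot in $S^3$, it has an elementary twisting sequence of weight at most $W$, and
\item there is a cobordism $C\subset V\times[0,1]$ with $\kappa(C)=-W$ which ends at $P$ and starts at the core of $V$ or at a knot bounding a disk in $V$.
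\end{enumerate}
\end{dfn}

In this situation $\kappa_*(P)\le-W$. By \eqref{eq:squeeze}, the sequence in (1) has weight exactly $W$, and $P$ satisfies \eqref{eq:main} with $\upsilon(P)=-W$.

\subsection{Knots given by plane paths}
Write $S^3=V_0\cup(T^2\times[0,1])\cup V_1$ with $T^2=\R^2/\Z^2$, where vertical circles bound disks in $V_0$ and horizontal circles bound disks in $V_1$. We take $V$ to be a slight enlargement of $V_0\cup(T^2\times[0,1])$. A cycle in $T^2\times[0,1]$ has {\it type} $(p,q)$ if its homology class is $(p,-q)$. We orient $S^3$ so that a cycle of type $(p,q)$ has linking number $pq'$ with a cycle of type $(p',q')$ at a higher level. A geodesic of type $(p,q)$ is then $T_{p,q}$, and its torus framing is $pq$.

Let $\gamma\colon[0,1]\to\R^2$ be a path from a lattice point on the $y$-axis to a lattice point on the $x$-axis, which meets no lattice point in between. It defines the knot
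\[
K(\gamma)=\{(\gamma(s),s)\mid 0\le s\le1\}\cup(\{0\}\times[0,1])\subset T^2\times[0,1].
\]
A homotopy of such paths induces an isotopy. Moving the initial point along the $y$-axis to the next lattice point band-sums $K(\gamma)$ with the boundary of a meridian disk of $V_0$. This does not change the isotopy class in $V$. We may therefore let $\gamma$ start anywhere on the $y$-axis. In the same way, the knot type in $S^3$ is unchanged when the final point slides along the $x$-axis.

Suppose that $\gamma$ is the segment from the $y$-axis to $(w,0)$ whose slope is irrational and slightly less than $-\theta$. Its image in $T^2$ is embedded, so it can be pushed into $\partial V$, and the rest of the knot then lies in a meridian disk. Thus $K(\gamma)=B(w,\theta)$. The knot $B(1,\theta)$ is the core of $V$, and $B(0,\theta)$ will denote a knot bounding a disk in $V$.

\begin{lem}\label{lem:pinch}
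Let $p\ge1$ and $q\ge0$ be coprime, and let $\eta\in\Z+\frac12$. Suppose that $\gamma$ contains a segment from a point $z$ to $z+2(p,-q)$ on the line $qx+py=\eta$. Let $\gamma'$ be obtained by deleting this segment and translating the first part of the path by $(0,-2q)$ and the second by $(-2p,0)$. Then there is a cobordism $C\subset V\times[0,1]$ from $K(\gamma')$ to $K(\gamma)$ with
\[
\kappa(C)=\tfrac12-\eta+pq .
\]
\end{lem}
\begin{proof}
Let $\ell\subset T^2$ be the image of the line. The segment gives a spiral with two turns in an annulus $A=\ell\times[s_1,s_2]$, and $K=K(\gamma)$ meets $A$ nowhere else. A band in $A$ between the two turns replaces the spiral with a vertical arc. The result is $K'=K(\gamma')$, so we obtain $C$ with $\chi(C)=-1$.

Frame $K$ and $K'$ by the normal to $A$ along $A$, and in the same way as each other elsewhere. These framings extend over $C$. The difference $K-K'$ is a cycle in $A$ homologous to $2\ell$. Let $\ell^\pm$ be the images of the lines $qx+py=\eta\pm\frac14$, placed at a level between $s_1$ and $s_2$. By bilinearity of the linking number,
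\[
-e(C)=2\lk(K',\ell^+)+2\lk(K',\ell^-)+4pq .
\]

At that level, $K'$ passes through the images of $z$ and $0$. Join them by the image of a segment from $z$ to a lattice point $(x_0,y_0)$ with $qx_0+py_0=\eta\mp\frac12$. This arc avoids $\ell^\pm$. It splits $K'$ into a lower cycle of type $(x_0,*)$ and an upper cycle of type $(*,y_0-2q)$. Hence
\[
\lk(K',\ell^\pm)=qx_0+p(y_0-2q)=\eta\mp\tfrac12-2pq .
\]
It follows that $e(C)=-4(\eta-pq)$.
\end{proof}

\subsection{Partitions}
Let $\N=\{0,1,2,\dots\}$. A {\it partition} is a finite subset $\lambda\subset\N^2$ which is closed under decreasing either coordinate. Its row $b$ consists of its elements $(a,b)$. Choose a path $\gamma$ as above, with $x$ increasing and $y$ decreasing, such that the lattice points of the open quadrant below $\gamma$ form the set $\lambda+(1,1)$. The knot $K_\lambda=K(\gamma)\subset S^3$ depends only on $\lambda$, and $K_\emptyset$ is the unknot. If $\lambda$ has at most $\mu$ rows, let $\lambda+\delta_\mu$ be the partition obtained by adding $\mu-b$ elements to row $b$ for each $b<\mu$.

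\begin{lem}\label{lem:partition}
\begin{enumerate}
\item Transposing $\lambda$ does not change $K_\lambda$.
\item If $\lambda\subset\lambda'$, then $K_\lambda$ is obtained from $K_{\lambda'}$ by changing positive crossings to negative ones.
\item $K_{\lambda+\delta_\mu}$ is obtained from $K_\lambda$ by a coherent twist with linking number $\mu+1$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The map $(x,y,s)\mapsto(y,x,1-s)$ extends to an orientation-preserving diffeomorphism of $S^3$.

(2) Pushing $\gamma$ outward across a lattice point is a crossing change with the strand $\{0\}\times[0,1]$, and its sign is always the same. The simplest instance turns the unknot into $T_{2,3}$. Since this lowers the signature, it makes a negative crossing positive.

(3) Let $\gamma$ start at $(0,\mu+1)$ and apply the shear $(x,y)\mapsto(x+\mu+1-y,y)$. This is a twist along the core of $V_0$. The disk $\{y=\frac12\}$ bounded by the core meets $K(\gamma)$ in $\mu+1$ points of the same sign.
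\end{proof}

We define the {\it covering number} of a partition by
\[
\nu(\lambda)=\min\bigl\{|S_1|+|S_2| \bigm| S_1,S_2\subset\N^2,\ (\N^2\setminus S_1)+(\N^2\setminus S_2)\subset\N^2\setminus\lambda\bigr\}.
\]
For coprime $p,q\ge1$ and $c\in\Z$, put
\[
\Lambda_{p,q}(c)=\{(a,b)\in\N^2\mid qa+pb<c\},\qquad n_{p,q}(c)=|\Lambda_{p,q}(c)| .
\]

\begin{lem}\label{lem:cover}
We have $\nu(\Lambda_{p,q}(c))=\min_{c_1+c_2=c}\bigl(n_{p,q}(c_1)+n_{p,q}(c_2)\bigr)$. The minimum is attained with $c_1,c_2\ge\min\{c,0\}$.
\end{lem}
\begin{proof}
The sets $S_j=\Lambda_{p,q}(c_j)$ are allowed in the definition of $\nu$ whenever $c_1+c_2=c$. Conversely, given allowed sets $S_1$ and $S_2$, let $c_j$ be the least value of $qa+pb$ outside $S_j$. Then $\Lambda_{p,q}(c_j)\subset S_j$ and $c_1+c_2\ge c$. Both assertions follow, because $n_{p,q}$ is non-decreasing and vanishes on non-positive integers.
\end{proof}

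\section{Proof of Theorem~\ref{thm:main}}

By the observation after Definition~\ref{dfn:sharp}, Theorem~\ref{thm:main} follows from the next two propositions.

\begin{prop}\label{prop:bridge}
$B(w,\theta)$ is a sharp pattern of weight $\omega(w,\theta)$.
\end{prop}

\begin{prop}\label{prop:ttk}
$T(p,q;r,s)$ is a sharp pattern of weight $-\upsilon(T_{p,q})+s\fl{r^2}$.
\end{prop}

\subsection{1-bridge braids}
We first construct twisting sequences for all partitions cut out by a line.

\begin{lem}\label{lem:lower}
If $\lambda=\Lambda_{p,q}(c)$, then $K_\lambda$ has an elementary twisting sequence of weight at most $\nu(\lambda)$.
\end{lem}
\begin{proof}
We use induction on $p+q$. We may assume that $c>0$ and, by Lemma~\ref{lem:partition}(1), that $p\ge q$. Choose $c_1,c_2\ge0$ attaining the minimum in Lemma~\ref{lem:cover}. Set $\mu_j=\lceil c_j/p\rceil$ and $\mu=\mu_1+\mu_2$. Then
\begin{equation}\label{eq:binom}
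\fl{(\mu+1)^2}\le\binom{\mu_1+1}2+\binom{\mu_2+1}2,
\end{equation}
since the right-hand side is smallest when $|\mu_1-\mu_2|\le1$, and equality holds in that case.

If $p=q=1$, then $\lambda=\emptyset+\delta_\mu$ and the right-hand side of \eqref{eq:binom} is $\nu(\lambda)$. So Lemma~\ref{lem:partition}(3) finishes the proof.

Suppose that $p>q$. Put $c_j'=c_j-q\mu_j$, $c'=c-q\mu$ and $\lambda'=\Lambda_{p-q,q}(c')$. Row $b$ of $\lambda$ has length $\max\{0,\lceil(c-pb)/q\rceil\}$, and
\[
\frac{c-pb}q=\frac{c'-(p-q)b}q+(\mu-b).
\]
Since $c\le p\mu$, both $\lambda$ and $\lambda'$ have at most $\mu$ rows. Hence $\lambda\subset\lambda'+\delta_\mu$.

The same identity holds for $c_j,c'_j,\mu_j$. Moreover, $c_j>p(\mu_j-1)$ implies that row $b<\mu_j$ of $\Lambda_{p,q}(c_j)$ has length at least $\mu_j-b$. Thus $\Lambda_{p,q}(c_j)=\Lambda_{p-q,q}(c_j')+\delta_{\mu_j}$. Using \eqref{eq:binom} and Lemma~\ref{lem:cover}, we obtain
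\[
\nu(\lambda)=\sum_{j=1}^2\left(n_{p-q,q}(c_j')+\binom{\mu_j+1}2\right)\ge\nu(\lambda')+\fl{(\mu+1)^2}.
\]
Now take the sequence for $K_{\lambda'}$ given by induction. Append the twist leading to $K_{\lambda'+\delta_\mu}$, and then the crossing changes leading to $K_\lambda$, which have weight zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bridge}]
As a knot in $S^3$, $B(w,\theta)$ is $K_{\lambda(w,\theta)}$, where
\[
\lambda(w,\theta)=\{(a,b)\in\N^2\mid b+1\le\theta(w-1-a)\}.
\]
The case $w\le1$ is trivial. Let $w\ge2$, let $q/p$ be as in \eqref{eq:omega}, and put $w'=|w-2p|<w$. The choice of $q/p$ gives $\lambda(w,\theta)=\lambda(w,q/p)$. This partition is empty if $q=0$, and it is $\Lambda_{p,q}(qw-p-q+1)$ otherwise.

Let $\rho$ be the rotation of $S^3$ induced by $(x,y)\mapsto(-x,-y)$. It preserves $V$ and the orientation of $S^3$.

\begin{claim}\label{claim:surface}
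There is a cobordism in $V\times[0,1]$ with $\kappa=-q(w-p)$ from $B(w',q/p)$ or $\rho(B(w',q/p))$ to $B(w,\theta)$.
\end{claim}
\begin{proof}
Let $\gamma$ follow the line $qx+py=qw+\frac12$ from $x=0$ to $x=w$ and then descend to $(w,0)$. It separates the lattice points with $0<x<w$ in the same way as the segment defining $B(w,\theta)$. Hence $K(\gamma)=B(w,\theta)$ in $V$. If $w<2p$, we homotope $\gamma$ so that it runs along the line as far as $x=2p$ and then returns.

Apply Lemma~\ref{lem:pinch} to the part of $\gamma$ from $x=0$ to $x=2p$. The resulting cobordism has
\[
\kappa=\tfrac12-(qw+\tfrac12)+pq=-q(w-p).
\]
The new path $\gamma'$ follows $qx+py=q(w-2p)+\frac12$ from $x=0$ to $x=w-2p$, and then descends to $(w-2p,0)$. If $w\ge2p$, it represents $B(w',q/p)$.

If $w<2p$, then $-\gamma'$ follows $qx+py=qw'-\frac12$ from $x=0$ to $x=w'$. Here $0<w'<p$, so the line $qx+py=qw'$ has no lattice point with $0<x<w'$. Thus $-\gamma'$ represents $B(w',q/p)$.
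\end{proof}

\begin{claim}\label{claim:nu}
$\nu(\lambda(w,\theta))\le q(w-p)+\nu(\lambda(w',q/p))$.
\end{claim}
\begin{proof}
We may assume that $q\ge1$. Write $n=n_{p,q}$ and $2g=(p-1)(q-1)$. The two partitions are $\Lambda_{p,q}(c)$ and $\Lambda_{p,q}(c')$, where
\[
c=2g+q(w-p),\qquad c'=2g+q(w'-p)\ge2g-pq .
\]

Let $u(x)$ be the number of elements less than $x$ in the semigroup generated by $p$ and $q$. Each element is uniquely of the form $qa+pb$ with $0\le a<p$ and $b\ge0$. Hence $n(x)=u(x)+n(x-pq)$, and in particular $u\le n$. The semigroup has $g$ gaps, and an integer $x$ belongs to it if and only if $2g-1-x$ does not. Hence $u(x)=x-g+u(2g-x)$ for all $x\in\Z$. It follows that
\begin{align}
n(x)&=x-g+n(x-pq)&&\text{if } x\ge2g,\label{eq:n1}\\
n(x)&\le x-g+n(2g-x)&&\text{if } x\le pq.\label{eq:n2}
\end{align}

By Lemma~\ref{lem:cover}, there are $c'_1,c'_2\ge2g-pq$ with sum $c'$ such that $n(c_1')+n(c_2')=\nu(\Lambda_{p,q}(c'))$. If $w\ge2p$, then $c=c'+2pq$; we put $c_j=c_j'+pq$ and use \eqref{eq:n1}. If $w<2p$, then $c=4g-c'$; we put $c_j=2g-c'_j$ and use \eqref{eq:n2}. In both cases $c_1+c_2=c$ and $n(c_j)\le c_j-g+n(c_j')$. Adding the two inequalities proves the claim, since $c-2g=q(w-p)$.
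\end{proof}

We now use induction on $w$. Claim~\ref{claim:surface} gives condition (2) of Definition~\ref{dfn:sharp} with $W=\omega(w,\theta)$, because this condition is invariant under $\rho$. Claim~\ref{claim:nu} gives $\nu(\lambda(w,\theta))\le\omega(w,\theta)$, so Lemma~\ref{lem:lower} gives condition (1).
\end{proof}

\subsection{Twisted torus knots}
Place $T_{p,q}$ as a geodesic in $T^2\times\{\frac12\}$. Choose a proper subsegment $\alpha$ of a closed geodesic of type $(1,-1)$ which meets it in $r$ points. The knot $T(p,q;r,s)$ is obtained by $s$ coherent twists along the boundary of the disk $\alpha\times[\frac14,\frac34]$.

We perturb the segment $\alpha$ so that no closed geodesic passes through both of its endpoints. If the perturbation is small, every geodesic of type $(1,0)$, $(0,1)$ or $(1,-1)$ meets $\alpha$ at most once.

\begin{proof}[Proof of Proposition~\ref{prop:ttk}]
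A {\it chain} is a sequence $v_0,\dots,v_k$ of primitive vectors $v_i=(p_i,q_i)$ with $\det(v_{i-1},v_i)=\pm2$. Its members are congruent modulo $2$. Put $W=\frac14(p_kq_k-p_0q_0)-\frac k2$.

\begin{claim}\label{claim:chain}
There is a chain from $(1,0)$, $(0,1)$ or $(1,-1)$ to $(p,q)$ such that $T_{p,q}$ has a twisting sequence of weight $W$ and degree at most $pq$ consisting of coherent twists.
\end{claim}
\begin{proof}
We first prove this with $(1,1)$ in place of $(1,-1)$, by induction along the Euclidean algorithm. For the three initial vectors we take $k=0$. The shear $(p,q)\mapsto(p+q,q)$ is a coherent twist with linking number $q$. It carries a chain to a chain starting at $(1,0)$, $(1,1)$ or $(2,1)$, and in the last case we prepend $(0,1)$. In the three cases $W$ increases by $q^2/4$, $(q^2-1)/4$ and $(q^2-1)/4$ respectively. This is $\fl{q^2}$, because $q\equiv q_0\pmod2$. The degree and the product $pq$ both increase by $q^2$. The other shear is symmetric. Finally, prepending $(1,-1)$ to a chain starting at $(1,1)$ does not change $W$.
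\end{proof}

\begin{claim}\label{claim:punctured}
Let $v,v'$ be primitive vectors with $\det(v,v')=\pm2$. A geodesic $L\subset T^2\setminus\partial\alpha$ of type $v$ can be changed into a geodesic of type $v'$ by one band move and isotopies, all within $T^2\setminus\partial\alpha$.
\end{claim}
\begin{proof}
Choose affine coordinates on $T^2$, preserving the lattice, in which $v'$ and $v$ have directions $(0,1)$ and $(2,1)$. The horizontal circles through the two points of $\partial\alpha$ cut $T^2$ into two annuli, and $L$ crosses each of them once. As in Lemma~\ref{lem:pinch}, a band move in either annulus lowers the horizontal displacement of $L$ across that annulus by $2$.

Lift the two points to $(0,0)$ and $(d,y)$ with $0<y<1$, so that a lift of $L$ passes through $(a,0)$ and $(d+b,y)$ with $a,b\in(0,1)$. Then $d+b-a=2y$, so $-1<d<3$. Also $d\ne1$ by the choice of $\alpha$.

If $|d|<1$, perform the move in the upper annulus. The new curve passes through $(a,0)$, $(d+b,y)$ and $(a,1)$. Since the intervals $(0,1)$ and $(d,d+1)$ overlap, it is isotopic in $T^2\setminus\partial\alpha$ to a vertical geodesic. If $|d-2|<1$, perform the move in the lower annulus and argue in the same way with $d-2$.
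\end{proof}

Apply Claim~\ref{claim:punctured} along the chain of Claim~\ref{claim:chain}. We get a cobordism $C$ in $(T^2\setminus\partial\alpha)\times[0,1]$ from a geodesic $K_0$ of type $v_0$ to $T_{p,q}$. The torus framings extend over $C$, so $\kappa(C)=-W$. The knot $K_0$ is isotopic to the core of $V$ or bounds a disk in $V$. In particular $T_{p,q}$ is a sharp pattern, and $W=-\upsilon(T_{p,q})$.

The cobordism $C$ avoids the twisting circle. Since $K_0$ meets the twisting disk at most once, the twists do not change it. By Lemma~\ref{lem:transfer}, they carry $C$ to a cobordism from $K_0$ to $T(p,q;r,s)$ with $\kappa=-W-s\fl{r^2}$. Appending the $s$ twists to the sequence of Claim~\ref{claim:chain} gives a twisting sequence of weight $W+s\fl{r^2}$.
\end{proof}

\section{Satellite knots}

In this section we prove Theorem~\ref{thm:sat} and Corollary~\ref{cor}.

\begin{proof}[Proof of Theorem~\ref{thm:sat}]
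By Propositions~\ref{prop:bridge} and~\ref{prop:ttk}, $P$ is a sharp pattern. Let $W$ be its weight, $w$ its winding number, and $C$ the cobordism of Definition~\ref{dfn:sharp}. Then $C$ starts at the core of $V$ exactly when $\varepsilon=1$.

Let $m_i$ be the linking numbers of the sequence for $J$. By adding twists along meridians, which have weight zero, we may assume that $\sum m_i^2=n$. Regard $V$ as a thin neighborhood of the unknot, and keep it disjoint from the twisting circles at each stage. The sequence carries $V$ to a neighborhood of $J$ with framing $n$. It therefore carries $P$ to $K$, by twists with linking numbers $wm_i$. So $K$ has a twisting sequence of weight
\[
W'=W+\sum_i\fl{w^2m_i^2}=W+n\fl{w^2}+\varepsilon\sum_i\fl{m_i^2}.
\]

By Lemma~\ref{lem:transfer}, the same twists carry $C$ to a cobordism ending at $K$ with
\[
\kappa=-W'+\varepsilon\sum_i\fl{m_i^2}.
\]
If $\varepsilon=0$, it starts at the unknot. If $\varepsilon=1$, it starts at $J$, and $\kappa_*(J)=-\sum\fl{m_i^2}$ by assumption. In both cases $\kappa_*(K)\le-W'$. Now \eqref{eq:squeeze} shows that the sequence is sharp and that
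\[
\upsilon(K)=h_{\Z}(K)+\frac{\sigma(K)}2=\kappa_*(K)=-W-n\fl{w^2}+\varepsilon\,\kappa_*(J).
\]
Taking $J=U$ gives $\kappa_*(P_n(U))=-W-n\fl{w^2}$. The formula for $b^-_*(K)$ then follows from Litherland's formula $\sigma(K)=\sigma(P_n(U))+\varepsilon\sigma(J)$ \cite{Lit}.

Finally, a 1-bridge braid meets a meridian disk of $V$ in exactly $w$ points. For such $P$, coherent twists for $J$ give coherent twists for the satellite. The sequence for $K$ is then elementary, so \eqref{eq:squeeze} also applies to $-t/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Suppose that $J$ has a sharp sequence of coherent twists of degree at most $n$, and let $q>pn$. Apply the preceding proof to $P=T_{p,q-pn}$ with the sequence of Claim~\ref{claim:chain}. It gives the $(p,q)$-cable of $J$ a sharp sequence of coherent twists of degree at most $p(q-pn)+p^2n=pq$. An algebraic knot is an iterated positive cable of the unknot whose parameters satisfy $q_{i+1}>p_{i+1}p_iq_i$. So it satisfies \eqref{eq:main} by induction.

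Up to mirror image, the Berge knots of types I--VI are positive 1-bridge braids \cite{Ber,Gab}. Those of types VII and VIII lie on the fiber of a trefoil and of the figure-eight knot. They are obtained from $T_{a+b,-a}$ by one negative or one positive full twist, respectively, on $|b|$ adjacent strands \cite[Section 6]{Mot}. After applying the monodromy and possibly a reflection, they take the forms $T(p+q,p;q,1)$ and $T(p,q;p+q,1)$ with $p,q>0$, unless they are trivial. Hence Theorem~\ref{thm:main} applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:fail}}

\begin{proof}
In the braid group on five strands, let $\Delta^2$ be the full twist, and put
\[
\tau=(\sigma_2\sigma_3)^3,\qquad \beta=\sigma_1\sigma_2^{-1}\sigma_3^{-1}\sigma_4 .
\]
Let $K$ and $K'$ be the closures of $\Delta^4\tau^{-1}\beta$ and $\Delta^4\beta$. The element $\Delta^2$ is central, and both $\Delta^2\tau^{-1}$ and $\Delta^2\sigma_2^{-1}\sigma_3^{-1}$ are positive braids. So $K$ is a positive braid knot.

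We first compute $\sigma(K)$. By Gambaudo and Ghys \cite[Theorem A]{GG}, the failure of the signature to be additive on closed braids is the Meyer cocycle of their Burau matrices at $-1$. The Burau matrix of $\Delta^4$ at $-1$ is the identity. Hence multiplication by $\Delta^4$ changes the signature by a constant, which is $\sigma(T_{5,11})=-24$. The closure of $\tau^{-1}\beta$ destabilizes to the mirror of $T_{3,4}$, whose signature is $6$. Therefore $\sigma(K)=-18$.

Next, regard the closure of $\beta$ as a knot in $V$. Smoothing the crossing $\sigma_1$ against the orientation leaves the closed 3-braid $\sigma_3^{-1}\sigma_4$. Smoothing $\sigma_4$ in the same way then leaves the core of $V$. Both crossings are positive and nugatory, so each band move adds a copy of the M\"obius band bounded by $T_{2,1}$, which has $e=-2$. We obtain a cobordism in $V\times[0,1]$ from the core to the closure of $\beta$ with $\kappa=0$. Applying Lemma~\ref{lem:transfer} twice along the braid axis gives $\kappa_*(K')\le-12$.

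The knot $K'$ is obtained from $K$ by a coherent twist on three strands. For each of the three invariants $f$ in Proposition~\ref{prop:twist}, we get
\[
f(K)-\frac{\sigma(K)}2\le f(K')+2+9\le-1 .
\]
The connected sum of $k$ copies of $K$ is a positive braid knot, and it proves the first assertion.

For the second, take the $(2,3)$-cable of $T_{2,3}$. It is an L-space knot \cite{Hed} with the same Alexander polynomial as $T_{3,4}$, so $\upsilon=\upsilon(T_{3,4})=-2$ by \cite{OSSU}. Its signature is $\sigma(T_{2,3})=-2$ by \cite{Lit}. Thus $\upsilon-\sigma/2=-1$.
\end{proof}

The last example is $P_1(T_{2,3})$ with $P=T_{2,1}$. So the lower bound on the framing in Theorem~\ref{thm:sat} cannot be dropped.

\begin{remark}\label{rem:open}
By Nie's description \cite{Nie}, the positive $(1,1)$ L-space knots are the knots $K_\lambda$ with $\lambda=\Lambda_{p,q}(c)$. Lemma~\ref{lem:lower} therefore bounds all three invariants from below on this whole class. However, our surfaces do not always attain that bound. For $\lambda=\Lambda_{8,5}(55)$ we have $\nu(\lambda)=28$, while Lemma~\ref{lem:pinch} gives a M\"obius band with $\kappa=-27$. We do not know whether $\kappa_*(K_\lambda)$ is $-28$ or $-27$.
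\end{remark}

\begin{thebibliography}{99}
\bibitem{Bal} W. Ballinger, {\it Concordance invariants from the $E(-1)$ spectral sequence on Khovanov homology}, arXiv:2004.10807.
\bibitem{BD} W. Ballinger and G. Dunkerley, {\it Twisting and foam inequalities for the upsilon invariant}, arXiv:2611.23521.
\bibitem{Bat} J. Batson, {\it Nonorientable slice genus can be arbitrarily large}, Math. Res. Lett. 21 (2014), 423--436.
\bibitem{Ber} J. Berge, {\it Some knots with surgeries yielding lens spaces}, arXiv:1802.09722.
\bibitem{CGHM} C. Caprau, N. Gonz\'alez, M. Hogancamp and M. Mazin, {\it Khovanov--Rozansky homology of Coxeter knots and Schr\"oder polynomials for paths under any line}, arXiv:2407.18123.
\bibitem{Coo} B. Cooper, {\it Non-orientable surfaces bounded by links of plane curve singularities}, arXiv:2612.51033.
\bibitem{DS} A. Daemi and C. Scaduto, {\it Chern--Simons functional, singular instantons, and the four-dimensional clasp number}, arXiv:2007.13160.
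\bibitem{Gab} D. Gabai, {\it 1-bridge braids in solid tori}, Topology Appl. 37 (1990), 221--235.
\bibitem{GaL} P. Galashin and T. Lam, {\it Monotone links in DAHA and EHA}, arXiv:2307.16794.
\bibitem{GG} J.-M. Gambaudo and \'E. Ghys, {\it Braids and signatures}, Bull. Soc. Math. France 133 (2005), 541--579.
\bibitem{GL} C. McA. Gordon and R. A. Litherland, {\it On the signature of a link}, Invent. Math. 47 (1978), 53--69.
\bibitem{GLV} J. E. Greene, S. Lewallen and F. Vafaee, {\it $(1,1)$ L-space knots}, Compos. Math. 154 (2018), 918--933.
\bibitem{Hed} M. Hedden, {\it On knot Floer homology and cabling II}, Int. Math. Res. Not. (2009), 2248--2274.
\bibitem{JVC} S. Jabuka and C. A. Van Cott, {\it On a nonorientable analogue of the Milnor conjecture}, Algebr. Geom. Topol. 21 (2021), 2571--2625.
\bibitem{Lit} R. A. Litherland, {\it Signatures of iterated torus knots}, Lecture Notes in Math. 722, Springer, 1979, 71--84.
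\bibitem{Liv} C. Livingston, {\it Computations of the Ozsv\'ath--Szab\'o knot concordance invariant}, Geom. Topol. 8 (2004), 735--742.
\bibitem{Mot} K. Motegi, {\it L-space surgery and twisting operation}, arXiv:1405.6487.
\bibitem{Nie} Z. Nie, {\it An explicit description of $(1,1)$ L-space knots, and non-left-orderable surgeries}, arXiv:2102.10891.
\bibitem{OSSU} P. Ozsv\'ath, A. Stipsicz and Z. Szab\'o, {\it Concordance homomorphisms from knot Floer homology}, Adv. Math. 315 (2017), 366--426.
\bibitem{OSS} P. Ozsv\'ath, A. Stipsicz and Z. Szab\'o, {\it Unoriented knot Floer homology and the unoriented four-ball genus}, Int. Math. Res. Not. (2017), 5137--5181.
\bibitem{Sab} J. M. Sabloff, {\it On a refinement of the non-orientable 4-genus of torus knots}, arXiv:2206.11200.
\bibitem{Sato} K. Sato, {\it An unoriented analogue of slice-torus invariant}, arXiv:2404.04056.
\bibitem{Zem} I. Zemke, {\it Link cobordisms and absolute gradings on link Floer homology}, Quantum Topol. 10 (2019), 207--323.
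\end{thebibliography}

\end{document}
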